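\documentclass[11pt, reqno]{article}
\title{A short proof of optimal factor matchings\\ on non-amenable unimodular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[vmargin=30mm,hmargin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
Take two independent point processes on a transitive non-amenable unimodular graph, each a Poisson process or a perturbed vertex set. Spinka and Yakir proved that, under a symmetry-breaking assumption, they admit a factor perfect matching whose distance tail decays exponentially in the volume of the ball. We give a short, self-contained proof of their theorem. The matching is built by letting the permitted distance grow by one at each stage, and the only large deviation estimates needed are two Chernoff bounds in a single ball.
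\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, $G=(V,E)$ is a connected, locally finite, transitive graph of degree $d$. We write $B_r(v)$ for the ball of radius $r$ around $v$, $b_r$ for its size, and $U^{+r}=\bigcup_{v\in U}B_r(v)$ for $U\subset V$. A \textbf{point process} $\Pi$ is a random multiset of vertices. Its points at $v$ are labelled $(v,1),(v,2),\dots$, automorphisms act on the first coordinate, and $\Pi\cap S$ stands for the set of its points located in $S\subset V$. We call $\Pi$ a \textbf{Poisson process} if the counts $|\Pi\cap\{v\}|$ are i.i.d.\ Poisson(1). We call it a \textbf{perturbed vertex set} if it is the multiset $\{\xi_v:v\in V\}$, for independent random vertices $\xi_v$ such that $\gamma(\xi_v)$ and $\xi_{\gamma(v)}$ are equal in law for all vertices $v$ and automorphisms $\gamma$.

We make two assumptions on $G$. The first is that it is \textbf{non-amenable}: for some $h>0$, every finite $U\subset V$ satisfies $|U^{+1}|\ge(1+h)|U|$. We use this through a classical theorem, due to Kesten~\cite{Kesten} for Cayley graphs (see~\cite[Section~6.2]{LP} for general graphs): on a non-amenable $d$-regular graph, the \textbf{transition operator} $(\cP f)_v=\frac1d\sum_{u\sim v}f_u$ has norm $\rho<1$ on $\ell^2(V)$. The second assumption is that $G$ is \textbf{unimodular}: every $m\colon V\times V\to[0,\infty]$ that is invariant under the diagonal action of the automorphism group obeys the \textbf{mass transport principle}
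\begin{equation}\label{eq:MTP}\tag{MTP}
    \sum_{u\in V} m(v,u)=\sum_{u\in V} m(u,v), \qquad v\in V.
\end{equation}

\subsection{Main result}

A \textbf{perfect matching} between point processes $\Pi$ and $\Pi'$ is a bijection $M\colon\Pi\to\Pi'$. A matching, or any other random object, is a \textbf{factor} of $(\Pi,\Pi')$ if it is a measurable function of $(\Pi,\Pi')$ that commutes almost surely with each automorphism of $G$. A factor cannot separate two vertices that are exchanged by a symmetry of the configuration, so, as in~\cite{SY}, we suppose that
\begin{equation}\label{eq:TO}\tag{TO}
    \text{some real-valued factor $(\cO_v)_{v\in V}$ of $(\Pi,\Pi')$ is almost surely injective on $V$.}
\end{equation}
Our purpose is to give a simpler proof of the following result.

\begin{thm}[{Spinka--Yakir~\cite[Theorem~1.1]{SY}}]
    \label{thm:main}
    Suppose that $G$ is connected, transitive, non-amenable and unimodular. Let $\Pi$ and $\Pi'$ be independent point processes on $G$, each a Poisson process or a perturbed vertex set, for which~\eqref{eq:TO} holds. Then there is a perfect matching $M\colon\Pi\to\Pi'$, which is a factor of $(\Pi,\Pi')$, such that
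    \[
    \E\big|\big\{x\in\Pi\cap\{v\} \,:\, \dist(x,M(x))\ge r\big\}\big|\le \exp(-cb_r)
    \]
    for every $v\in V$ and every $r\ge r_0$. The constants $c>0$ and $r_0$ depend only on $d$ and $\rho$.
\end{thm}

\noindent
Like the original proof, ours applies also when $\Pi$ and $\Pi'$ are not independent but are factors of a common i.i.d.\ process.

\subsection{The optimal tail and the idea of the proof}

Apart from the value of $c$, the bound cannot be improved in general. If $\Pi=V$ and $\Pi'$ is a Poisson process, then with probability $e^{-b_r}$ there is no available partner within distance $r$ of a given vertex. The same holes show that the bipartite graph $\cG_r$, which joins points of $\Pi$ and $\Pi'$ at distance at most $r$, need not have a perfect matching for any fixed $r$.

The proof in~\cite{SY} gets around this by assigning to each vertex a random radius, chosen so that the resulting bipartite graph expands every factor set. Most of the work there goes into these radii. It involves a union bound over all coarsely connected sets, a proof that the vertices of large radius do not percolate at any scale, and a decomposition of sets according to the size of the radius.

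We need none of these steps. We keep the graphs $\cG_r$, and show that $\cG_r$ expands factor sets \emph{up to an additive error} $e^{-cb_r}$ in density (Lemma~\ref{lem:expansion}). Such an error can absorb every ball with atypical point counts, so it does not matter how these balls are arranged. It is also harmless in the search for augmenting paths, as long as the density of unmatched points exceeds it. Hence, once all augmenting paths of length $O(b_r)$ in $\cG_r$ have been removed, the unmatched density is $O(e^{-cb_r})$. When we move on to $\cG_{r+1}$, each point that is still unmatched disturbs only $O(b_r)$ others. Summing these disturbances gives both the convergence of the matchings and the tail bound.

\subsection{Related works}

The closest work is~\cite{SY}, which also gives sufficient conditions for~\eqref{eq:TO}. The shape of our expansion inequality, and the way we treat vertices carrying few points, are taken from Lemma~2.3 there. What is new here is the additive error, the treatment of crowded vertices by a single ball average, and the passage from one radius to the next.

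Both proofs rest on the method of Lyons and Nazarov~\cite{LN}, who found factor of i.i.d.\ perfect matchings in bipartite non-amenable Cayley graphs. In their method a spectral gap gives expansion, expansion gives short augmenting paths, and mass transport bounds the number of changes. Removing short augmenting paths one color class at a time is an idea of Elek and Lippner~\cite[Proposition~1.1]{EL}. The spectral bound for factors, and its proof by local approximation, are also known; see~\cite[Corollary~2.2]{LN}, \cite[Theorem~2.2]{BSV} and~\cite[Theorem~2.3]{Hutchcroft}. We prove the versions of these tools that we use.

For the Euclidean counterparts of the problem, see~\cite{HPPS,Timar} for Poisson processes and~\cite{ESY} for perturbed lattices. Correcting a matching or an allocation over a sequence of scales is a familiar theme in that setting~\cite{AKT,MT}.

\section{Bipartite graphs with approximate expansion}
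\label{sec:expansion}

Fix a vertex $o$, and let $X_v=|\Pi\cap\{v\}|$ and $Y_v=|\Pi'\cap\{v\}|$. For finite $S\subset V$ we write $X(S)=\sum_{v\in S}X_v$, and likewise for other processes. The variable $X(S)$ has mean $|S|$, by~\eqref{eq:MTP} in the perturbed case, and it is either Poisson or a sum of independent Bernoulli variables. Consequently,
\begin{equation}\label{eq:mgf}
    \E X_o=1,\qquad \E X_o^2\le 2,\qquad \E\, e^{\lambda X(S)}\le \exp\big((e^\lambda-1)|S|\big)\quad\text{for all }\lambda\in\R,
\end{equation}
and the same holds for $Y$.

Let $\omega_v$ record the random choices made at $v$ for the two processes: the count at $v$ for a Poisson process, and $\xi_v$ for a perturbed vertex set. The variables $\omega_v$ are independent, automorphisms act on $\omega=(\omega_v)$ preserving its law, and $(\Pi,\Pi')$ is a factor of $\omega$. (If the two processes are factors of a common i.i.d.\ process, take $\omega$ to be that process. Nothing else changes.)

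Let $\cH$ be the space of real-valued factors $f=(f_v)_{v\in V}$ of $\omega$ with $\E f_o^2<\infty$, and set
\[
p(f)=\E f_o,\qquad \langle f,g\rangle=\E[f_og_o],\qquad \|f\|=\langle f,f\rangle^{1/2}.
\]
The \textbf{density} $p(A)$ of a factor set $A$, of vertices or of points, is the expected number of its elements at $o$. Define the ball average $(\cQ_sf)_v=b_s^{-1}\sum_{u\in B_s(v)}f_u$. Each $T\in\{\cP,\cQ_s\}$ acts on $\cH$, preserves $p$, and does not increase norms. Its kernel is symmetric and has finite range, so~\eqref{eq:MTP}, applied to the positive and negative parts of $m(u,v)=T(u,v)\,\E[f_vg_u]$, gives
\begin{equation}\label{eq:self-adjoint}
    \langle Tf,g\rangle=\langle f,Tg\rangle \qquad\text{for } f,g\in\cH.
\end{equation}

\subsection{The bipartite graphs}

For an integer $r\ge0$, let $\cG_r$ be the bipartite graph on $\Pi\sqcup\Pi'$ in which $x\in\Pi$ and $y\in\Pi'$ are adjacent when $\dist(x,y)\le r$. We write $N_r(A)$ for the set of neighbors of $A$ in $\cG_r$. Fix an integer $t$ with $\rho^t\le\frac1{50}$, and put
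\[
\kappa=\tfrac1{400}(d+1)^{-t},\qquad \delta_r=8e^{-\kappa b_r}.
\]

The analysis of $\cG_r$ uses two supporting lemmas, which are proved in Section~\ref{sec:supporting}. The first says that a ball is very unlikely to contain too few points of $\Pi'$, or too many points of $\Pi$ stacked on crowded vertices. We write $a_+=\max\{a,0\}$.

\begin{lemma}\label{lem:ball}
    Let $Z=(X-5)_+$. For every $s\ge0$, the factors
    \[
    \alpha=(0.9-\cQ_sY)_+\qquad\text{and}\qquad\beta=(\cQ_sZ-0.1)_+
    \]
    have norm at most $e^{-b_s/400}$.
\end{lemma}

The second is a form of the Lyons--Nazarov expansion inequality~\cite[Lemma~2.3]{LN}.

\begin{lemma}\label{lem:spectral}
    If $U\subset V$ is a factor of $\omega$ and $W=U^{+t}$, then $p(U)\,(1-p(W))^2\le\rho^{2t}\,p(W)$.
\end{lemma}

\subsection{The expansion}

\begin{lemma}\label{lem:expansion}
    Let $r\ge t$, and let $A$ be a factor subset of $\Pi$ or of $\Pi'$. Then
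    \[
    p(N_r(A))\ge\min\big\{2p(A),\tfrac45\big\}-\delta_r .
    \]
\end{lemma}

\begin{proof}
    By symmetry we may take $A\subset\Pi$. Let $U$ be the set of vertices carrying a point of $A$, let $W=U^{+t}$, and let $s=r-t$. Then $N_r(A)=\Pi'\cap W^{+s}$, and its density is $q:=\langle\one_{W^{+s}},Y\rangle$. Take $Z,\alpha,\beta$ from Lemma~\ref{lem:ball} and set $\eps=e^{-b_s/400}$. Since $b_r\le(d+1)^tb_s$, we have $8\eps\le\delta_r$.

    We test the pointwise inequality $0.9\le\cQ_sY+\alpha$ against two nonnegative factors, each time using~\eqref{eq:self-adjoint} and the Cauchy--Schwarz inequality. The first is $\one_W$. As $\cQ_s\one_W\le\one_{W^{+s}}$,
    \begin{equation}\label{eq:first-test}
        0.9\,p(W)\le\langle\cQ_s\one_W,Y\rangle+\langle\one_W,\alpha\rangle\le q+\eps .
    \end{equation}
    The second is $Z\one_U$. Its ball average vanishes outside $W^{+s}$ and is at most $\cQ_sZ\le0.1+\beta$, so $\cQ_s(Z\one_U)\le0.1\cdot\one_{W^{+s}}+\beta$. As $\|Y\|,\|Z\|\le\sqrt2$ by~\eqref{eq:mgf},
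    \begin{equation}\label{eq:second-test}
        0.9\,p(Z\one_U)\le\langle\cQ_s(Z\one_U),Y\rangle+\langle Z\one_U,\alpha\rangle
        \le0.1\,q+\langle\beta,Y\rangle+\langle Z,\alpha\rangle\le0.1\,q+3\eps .
    \end{equation}

    If $p(W)\ge0.9$, then $q\ge0.81-\eps$ by~\eqref{eq:first-test}, which suffices. Otherwise, Lemma~\ref{lem:spectral} gives $p(U)\le100\rho^{2t}p(W)\le p(W)/25$. Since $X\le5+Z$, it follows that
    \[
    p(A)\le5\,p(U)+p(Z\one_U)\le0.2\,p(W)+p(Z\one_U).
    \]
    Now~\eqref{eq:first-test} and~\eqref{eq:second-test} yield $0.9\,p(A)\le0.3\,q+3.2\,\eps$, and therefore $2p(A)\le q+8\eps$.
\end{proof}

\section{The matching algorithm}
\label{sec:algorithm}

In this section, all factors are factors of $(\Pi,\Pi')$. A \textbf{partial matching} $M$ in $\cG_r$ is a set of disjoint edges of $\cG_r$, and $M(A)$ denotes the set of partners of the matched points of $A$. When $M$ and $A$ are factors and all points of $A$ are matched, \eqref{eq:MTP} gives $p(M(A))=p(A)$. In particular, the unmatched points of $\Pi$ and those of $\Pi'$ have the same density, which we denote by $u(M)$.

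A \textbf{chain}, or augmenting path, is a simple path in $\cG_r$ from an unmatched point of $\Pi$ to an unmatched point of $\Pi'$ whose edges lie alternately outside and inside $M$. Its length is its number of edges. To \textbf{flip} a chain is to replace $M$ by its symmetric difference with the chain. This matches the two endpoints and leaves every matched point matched.

\subsection{One stage of the algorithm}

We first show that short chains can be removed at a cost proportional to the unmatched density. When comparing two partial matchings, we count a passage from unmatched to matched as a change of partner.

\begin{lemma}\label{lem:flip}
    Let $M$ be a factor partial matching in $\cG_r$ and let $\ell\ge1$. There is a factor partial matching $M'$ in $\cG_r$ with no chain of length less than $\ell$, such that the points with different partners in $M$ and $M'$ have density at most $\ell\,u(M)$.
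\end{lemma}

\begin{proof}
    We color the paths in $\cG_r$ that start in $\Pi$ and have length less than $\ell$. Given such a path, with points $(v_1,i_1),\dots,(v_m,i_m)$, let $n$ be the least positive integer for which $v\mapsto\lfloor n\cO_v\rfloor$ is injective on $B_{2\ell r}(v_1)$; it exists by~\eqref{eq:TO}. The color of the path is the list
    \[
    \big(n,\lfloor n\cO_{v_1}\rfloor,i_1,\dots,\lfloor n\cO_{v_m}\rfloor,i_m\big).
    \]
    Any path of the same color that meets this one lies in $B_{2\ell r}(v_1)$, and hence coincides with it. So each color class consists of disjoint paths.

    There are countably many colors. Fix a deterministic sequence in which each of them occurs infinitely often. Starting from $M$, at step $j$ flip simultaneously all current chains that have the $j$-th color in the sequence. Every step produces a factor partial matching.

    Whenever a chain is flipped, let its starting point send a unit mass to each of its at most $\ell$ points. The sender is a point of $\Pi$ that is unmatched in $M$, and it sends at one step only, because it stays matched afterwards. By~\eqref{eq:MTP}, the expected total mass received by the points at $o$ is at most $\ell\,u(M)$. Thus, almost surely, every point changes partner finitely many times, and the matchings converge to a factor partial matching $M'$ that satisfies the density bound. A chain of $M'$ of length less than $\ell$ would be a chain at all late steps. It would then be flipped at the next occurrence of its color, which is a contradiction.
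\end{proof}

Next we show that a matching without short chains leaves few points unmatched.

\begin{lemma}\label{lem:unmatched}
    Let $r\ge t$. If a factor partial matching $M$ in $\cG_r$ almost surely has no chain of length less than $5b_r$, then $u(M)\le2\delta_r$.
\end{lemma}

\begin{proof}
    Write $u=u(M)$ and $k=b_r$, and suppose that $u>2\delta_r$. Then $\delta_r<\frac12$, and $2^ku\ge1$ because $\kappa<\log2$. Let $A_0\subset\Pi$ and $A_0'\subset\Pi'$ be the sets of unmatched points, and define
    \[
    A_{j+1}=A_0\cup M(N_r(A_j)),\qquad A'_{j+1}=A'_0\cup M(N_r(A'_j)).
    \]

    Call a walk in $\cG_r$ admissible if all its steps from $\Pi'$ to $\Pi$ use edges of $M$. A shortest admissible walk from $A_0$ to $A_0'$ is simple, and is therefore a chain. Each point of $N_r(A_j)$ is reached from $A_0$ by an admissible walk of at most $2j+1$ steps, and from each point of $A'_k$ an admissible walk of at most $2k$ steps leads to $A_0'$. Since $4k+1<5k$, we conclude that
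    \begin{equation}\label{eq:disjoint}
        N_r(A_j)\cap A'_k=\emptyset\qquad\text{for }0\le j\le k.
    \end{equation}
    As $A_0'\subset A_k'$, all points of these sets $N_r(A_j)$ are matched. By Lemma~\ref{lem:expansion} and $u\ge\delta_r$,
    \[
    p(A_{j+1})=u+p(N_r(A_j))\ge\min\big\{2p(A_j),\tfrac45\big\}\qquad\text{for }0\le j<k.
    \]
    Hence $p(A_k)\ge\min\{2^ku,\frac45\}=\frac45$, and by symmetry $p(A'_k)\ge\frac45$. One more application of Lemma~\ref{lem:expansion} gives $p(N_r(A_k))+p(A'_k)\ge\frac85-\delta_r>1=p(\Pi')$, contradicting~\eqref{eq:disjoint}.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $M_{t-1}$ be the empty matching. For $r\ge t$, view $M_{r-1}$ as a partial matching in $\cG_r$, and obtain $M_r$ from it by Lemma~\ref{lem:flip} with $\ell=5b_r$. Lemma~\ref{lem:unmatched} shows that $u(M_r)\le2\delta_r$. Therefore the set $D_r$ of points with different partners in $M_r$ and $M_{r+1}$ satisfies
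    \[
    p(D_r)\le5b_{r+1}\,u(M_r)\le80(d+1)\,b_r\,e^{-\kappa b_r}.
    \]
    The integers $b_r$ are strictly increasing, so for all $r$ beyond a threshold depending only on $d$ and $\kappa$,
    \begin{equation}\label{eq:sum}
        \sum_{n\ge r}p(D_n)\le80(d+1)\sum_{m\ge b_r}me^{-\kappa m}\le e^{-\kappa b_r/2}.
    \end{equation}
    In particular, almost surely each point belongs to finitely many of the sets $D_n$, and the matchings $M_r$ converge to a factor partial matching $M$. Since $u(M_r)\to0$, Fatou's lemma gives $u(M)=0$. Thus $M$ is almost surely perfect.

    Finally, the edges of $M_{r-1}$ join points at distance less than $r$. A point $x$ with $\dist(x,M(x))\ge r$ must therefore belong to $D_n$ for some $n\ge r-1$. By~\eqref{eq:sum}, for large $r$ the density of such points is at most $e^{-\kappa b_{r-1}/2}\le e^{-cb_r}$, where $c=\kappa/(2d+2)$.
\end{proof}

\section{Proofs of supporting lemmas}
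\label{sec:supporting}

\subsection{Point counts in a ball}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
    Write $B=B_s(o)$ and $b=b_s$. We have $\alpha_o\le1$, so Markov's inequality and~\eqref{eq:mgf} with $\lambda=-0.1$ give
    \[
    \|\alpha\|^2\le\P\big(Y(B)<0.9\,b\big)\le\exp\big((0.09+e^{-0.1}-1)\,b\big)\le e^{-b/200}.
    \]
    For $\beta$, observe that $Z(B)=\max_{S\subset B}\,(X(S)-5|S|)$. By~\eqref{eq:mgf} with $\lambda=1$,
    \[
    \E\,e^{Z(B)}\le\sum_{S\subset B}\E\,e^{X(S)-5|S|}\le\sum_{S\subset B}e^{(e-6)|S|}=(1+e^{e-6})^b\le e^{b/20}.
    \]
    Now $\beta_o\le(Z(B)-0.1\,b)_+$, and $(a_+)^2\le e^a$ for all real $a$. Hence $\|\beta\|^2\le\E\,e^{Z(B)-0.1b}\le e^{-b/20}$.
\end{proof}

\subsection{Growth of factor sets}

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
    We first show that
    \begin{equation}\label{eq:gap}
        \|\cP f\|\le\rho\|f\|\qquad\text{for every }f\in\cH\text{ with }p(f)=0 .
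    \end{equation}
    The conditional expectations $\E[f_v\mid\omega_u,\,u\in B_R(v)]$ form a mean-zero factor of $\omega$, which converges to $f$ in norm as $R\to\infty$. So we may assume that each $f_v$ depends only on $\omega$ in $B_R(v)$, and that $\|f\|=1$. Let $a_n=\|\cP^nf\|$. By~\eqref{eq:self-adjoint}, $a_n^2=\langle\cP^{n-1}f,\cP^{n+1}f\rangle\le a_{n-1}a_{n+1}$, and so $a_n\ge a_1^n$. On the other hand, $\E[f_uf_o]=0$ when $\dist(u,o)>2R$, and every matrix entry of $\cP^{2n}$ is at most its norm $\rho^{2n}$ on $\ell^2(V)$. Thus
    \[
    a_1^{2n}\le a_n^2=\langle\cP^{2n}f,f\rangle=\sum_{u\in B_{2R}(o)}\cP^{2n}(o,u)\,\E[f_uf_o]\le b_{2R}\,\rho^{2n}.
    \]
    Letting $n\to\infty$ gives $a_1\le\rho$, which proves~\eqref{eq:gap}.

    The factor $\cP^t\one_U$ has mean $p(U)$ and vanishes outside $W$. Applying~\eqref{eq:gap} $t$ times, we get
    \[
    p(U)\,(1-p(W))=\big\langle\cP^t(\one_U-p(U)),\one_W\big\rangle\le\rho^t\sqrt{p(U)\,p(W)} .
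    \]
    The lemma follows upon squaring.
\end{proof}

\end{document}
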